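\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hl}{H_{\mathrm{loc}}}
\newcommand{\aac}{\alpha_{\mathrm{ac}}}
\newcommand{\avo}{\alpha_{\mathrm{vo}}}
\newcommand{\ath}{\alpha_{\mathrm{th}}}
\newcommand{\jv}{\langle v\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Desvillettes--Villani oscillation conjecture for the hard-sphere Boltzmann equation near equilibrium}
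\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the time oscillations of the local relative entropy conjectured by Desvillettes and Villani, for the nonlinear hard-sphere Boltzmann equation in any box with specular walls at small Knudsen number. For an open and dense set of data near equilibrium, the local relative entropy and the entropy production oscillate for all large times, and we determine the frequency, the damping and the relative amplitude. In analytic strictly convex containers the answer depends on the shape, through a comparison of an acoustic eigenvalue with a Korn constant, and both outcomes occur. Generic solutions near equilibrium have no persistent oscillations for periodic or bounce-back conditions at small Knudsen number, nor in a box at large Knudsen number. The proofs rest on a description of the slowest modes in a bounded domain and on an inequality between the Chapman--Enskog corrections for hard spheres.
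\end{abstract}

\tableofcontents

\section{Introduction}

A gas in an insulating container $\Omega$ has to become both locally Maxwellian and spatially homogeneous in order to reach equilibrium. The entropy separates these two tasks. Let
\[
M(v)\coloneqq(2\pi)^{-3/2}e^{-|v|^2/2},\qquad v\in\R^3,
\]
let $F(x,v)\ge0$ have the same total mass and energy as $M$, and let $M_F$ be the local Maxwellian with the density, velocity and temperature of $F$. Then
\begin{equation}\label{eq:split}
H(F)\coloneqq\iint F\log\frac FM=\Hl(F)+H(M_F),\qquad \Hl(F)\coloneqq\iint F\log\frac F{M_F}.
\end{equation}
We consider the Boltzmann equation for hard spheres with Knudsen number $\eps>0$,
\begin{equation}\label{eq:B}
\partial_tF+v\cdot\nabla_xF=\frac1\eps Q(F,F),\qquad
Q(F,G)=\int_{\R^3}\int_{S^2}|v-v_*|\,(F'G'_*-FG_*)\dd\sigma\dd v_*,
\end{equation}
where $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$ and $\mathrm d\sigma$ has total mass one. Its entropy production is
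\[
D(F)\coloneqq\frac1{4\eps}\int|v-v_*|\,(F'F'_*-FF_*)\log\frac{F'F'_*}{FF_*}\dd\sigma\dd v_*\dd v\dd x .
\]

In their work on the trend to equilibrium, Desvillettes and Villani~\cite{DV} conjectured that $\Hl$ oscillates in time: the gas approaches the local Maxwellians, is driven away by transport, and approaches them again. See also the accounts in~\cite{FMP,Fi}. The conjecture is qualitative, and we give it the following precise meaning. A function $G(t)$ \emph{oscillates} if
\begin{equation}\label{def:osc}
G(t)=e^{-2\alpha t}\big(c_0+c_1\cos(2\omega t+\varphi)+o(1)\big)\quad\text{as }t\to\infty,\qquad \alpha,\omega>0,\quad c_0>c_1>0.
\end{equation}
We call $c_1/c_0$ its \emph{modulation}. We say that $G$ is \emph{purely exponential} if~\eqref{def:osc} holds with $c_0>c_1=0$.

We treat the three boundary conditions of~\cite{DV}, in the following containers.
\begin{itemize}
\item[(S)] Specular reflection, either in a box with sides $l_1\ge l_2\ge l_3$, or in an analytic strictly convex domain. The latter is a bounded set $\{\xi<0\}$ with $\xi$ real analytic and $\nabla^2\xi>0$ on its closure.
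\item[(P)] Periodic conditions on a rectangular torus.
\item[(B)] Bounce-back reflection in a smooth, bounded, connected domain.
\end{itemize}
Write $F=M+\sqrt Mf$. The conserved quantities form the space
\[
\mathcal N\coloneqq\big\{(a+b(x)\cdot v+c|v|^2)\sqrt M\big\},
\]
where $a,c$ are constants and $b$ is an infinitesimal rigid motion that is tangent to $\partial\Omega$ in case (S), constant in case (P), and zero in case (B). With $w=\jv^6$, our initial data belong to
\[
\mathcal X_\delta\coloneqq\big\{f_0\perp\mathcal N:\ \|wf_0\|_\infty<\delta,\ M+\sqrt Mf_0\ge0\big\},
\]
with the distance given by $\|w\,\cdot\,\|_\infty$. For small $\delta$ they launch unique global solutions. A property holds for \emph{generic data} if, for some $\delta=\delta(\eps,\Omega)>0$, it holds on an open and dense subset of $\mathcal X_\delta$.

Four constants govern the answer. Let $L$ be the nonnegative linearized collision operator, let $A=v_1v_2$ and $B=v_1(|v|^2-5)/\sqrt{10}$, and set
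\begin{equation}\label{def:coeff}
\mu_j\coloneqq\langle L^{-j}(A\sqrt M),A\sqrt M\rangle_{L^2_v},\qquad
\kappa_j\coloneqq\langle L^{-j}(B\sqrt M),B\sqrt M\rangle_{L^2_v},\qquad j=1,2.
\end{equation}
Thus $\mu_1$ is the viscosity and $\kappa_1$ is the thermal diffusivity. Proposition~\ref{prop:coeff} shows that
\begin{equation}\label{eq:coeff}
\mu_1<\kappa_1<2\mu_1,\qquad 2\mu_2<\kappa_2 .
\end{equation}

\begin{theorem}[Oscillations in a box]\label{thm:box}
Let $\Omega$ be any box with specular walls and let $\eps$ be small enough. For generic data, both $D(F(t))$ and $\Hl(F(t))$ oscillate, with
\[
\omega=\sqrt{\frac53}\,\frac\pi{l_1}+o(\eps),\qquad \alpha=\eps\,\frac{2\mu_1+\kappa_1}3\,\frac{\pi^2}{l_1^2}+o(\eps).
\]
If $l_1>l_2$, their modulations do not depend on the datum and converge, as $\eps\to0$, to
\[
\frac{2\mu_1-\kappa_1}{2\mu_1+\kappa_1}>0\qquad\text{and}\qquad\frac{\kappa_2-2\mu_2}{\kappa_2+2\mu_2}>0,
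\]
respectively. In that case neither function is monotone on any half-line $[t_0,\infty)$.
\end{theorem}

For other containers we compare three damping rates. Let $0<k_1^2\le k_2^2\le\dots$ be the nonzero Neumann eigenvalues of $\Omega$, or the periodic ones in case (P). Call a field $u\in H^1(\Omega)^3$ \emph{admissible} if $u\cdot n=0$ on $\partial\Omega$ in case (S), if it is periodic in case (P), and if $u=0$ on $\partial\Omega$ in case (B). Let $\Sigma(u)$ be the traceless symmetric part of $\nabla u$. We define
\begin{equation}\label{def:rates}
\ath\coloneqq\kappa_1k_1^2,\qquad
\avo\coloneqq\min_u\frac{2\mu_1\|\Sigma(u)\|^2}{\|u\|^2},\qquad
\aac\coloneqq\min_\psi\frac{k^2}3\big(2s_\psi\mu_1+\kappa_1\big).
\end{equation}
Here $\|\cdot\|$ is the $L^2$ norm, and $u$ runs over the admissible divergence-free fields orthogonal to the admissible rigid motions. The function $\psi$ runs over the real normalized eigenfunctions, $-\Delta\psi=k^2\psi$ with $k>0$, for which $\nabla\psi$ is admissible, and
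\[
s_\psi\coloneqq\frac3{2k^4}\|\Sigma(\nabla\psi)\|^2 .
\]
If there is no such $\psi$, which can only happen in case (B), we put $\aac=\infty$.

\begin{theorem}[Dependence on the shape]\label{thm:shape}
Let $\Omega$ be analytic and strictly convex, with specular walls, and let $\eps$ be small enough.
\begin{itemize}
\item[(a)] Suppose that $\aac<\avo$ and that the minimizer $\psi$ is unique up to sign. Then, for generic data, $\Hl(F(t))$ oscillates and is not monotone on any half-line. The same holds for $D(F(t))$ if $2s_\psi\mu_1\ne\kappa_1$.
\item[(b)] Suppose that $\avo<\aac$. Then both functions are purely exponential for generic data.
\end{itemize}
Case (a) occurs for elongated rounded boxes, and case (b) for nearly spherical ellipsoids with three distinct axes.
\end{theorem}

\begin{theorem}[Absence of persistent oscillations]\label{thm:no}
For generic data, $D(F(t))$ and $\Hl(F(t))$ are purely exponential
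\begin{itemize}
\item[(a)] in cases (P) and (B), when $\eps$ is small enough;
\item[(b)] in a box with specular walls, when $\eps$ is large enough. Here, moreover, $\Hl(F(t))/H(F(t))\to1$.
\end{itemize}
\end{theorem}

The three theorems are proved in Section~\ref{sec:end}.

\begin{remark}[Scope]
The results concern the nonlinear equation at fixed $\eps$ as $t\to\infty$. We make no claim about intermediate Knudsen numbers, about transient oscillations, or about genericity far from equilibrium.
\end{remark}

The oscillations were first seen in periodic simulations~\cite{FMP}. They do persist on the torus for special data.

\begin{corollary}[Oscillating periodic solutions]
In case (P), for $\eps$ small enough, there are data arbitrarily close to $M$ for which $D(F(t))$ and $\Hl(F(t))$ both oscillate.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:box} to the box whose sides are the half-periods, and unfold the solution by the reflections $(x_j,v_j)\mapsto(-x_j,-v_j)$. This gives a periodic solution and multiplies both functionals by $8$.
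\end{proof}

\paragraph*{State of the art.}
Desvillettes and Villani~\cite{DV} proved almost exponential convergence to equilibrium under a priori bounds. Near equilibrium, exponential convergence is due to Ukai~\cite{Uk} on the torus and to Guo~\cite{Guo} in bounded domains. These are upper bounds, and they do not describe the profile of the decay.

The closest earlier work is that of Filbet, Mouhot and Pareschi~\cite{FMP}. They observed the oscillations numerically, with one periodic space variable and two velocity variables, and explained their frequency and damping by the expansion of Ellis and Pinsky~\cite{EP} for the linearized operator. The identification of the oscillations with sound waves is theirs. Filbet~\cite{Fi} then observed them in simulations with walls. We know of no earlier proof for the nonlinear equation.

An acoustic eigenvalue alone does not give the conjecture. It must be slower than every other mode, which fails on the three-dimensional torus. It must also modulate the entropy, which a travelling wave does not do, and which for a standing wave requires~\eqref{eq:coeff}. In a curved domain the Fourier analysis of~\cite{EP} is not available. Jiang and Masmoudi~\cite{JM} constructed approximate acoustic eigenfunctions for Maxwell's boundary condition, and Chen, Duan and Liu~\cite{CDL} analysed the spectrum in a layer with diffuse walls. We need the exact slowest eigenvalues and must exclude all others. We obtain this by a compactness argument related to the $L^2$ theory of~\cite{Guo}.

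\section{Large-time profile of the entropy}\label{sec:proof}

In this section we reduce the theorems to a property of the linearized flow and then verify that property. The perturbation solves
\[
\partial_tf=\Lambda f+\eps^{-1}\Gamma(f,f),\qquad \Lambda=\Lambda_\eps\coloneqq-T-\eps^{-1}L,\qquad \Gamma(f,h)\coloneqq M^{-1/2}Q(\sqrt Mf,\sqrt Mh).
\]
Here $e^{-tT}$ is the unitary group on $L^2(\Omega\times\R^3)$ induced by the billiard flow. It commutes with functions of $|v|$, and $Tf=v\cdot\nabla_xf$ on its domain. That domain contains the finite sums of functions $\phi(x)p(v)\sqrt M$, with $\phi\in H^1$ and $p$ polynomial, that satisfy the boundary condition.

We use the following classical facts~\cite[Chapter 7]{CIP},~\cite{Guo}. We have $L=\nu-K$, where $\nu(|v|)\simeq\jv$ and $\nu_0\coloneqq\min\nu=2\sqrt{2/\pi}$. The operator $K$ is compact and self-adjoint on $L^2_v$, and its kernel satisfies $\int|K(v,v_*)|\langle v_*\rangle^b\dd v_*\le C_b\jv^{b-1}$ for $b\in\R$. If $P$ is the orthogonal projection onto $\ker L$, $P^\perp=1-P$ and $\|f\|_\nu=\|\nu^{1/2}f\|$, then
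\begin{equation}\label{eq:classical}
\langle Lf,f\rangle\simeq\|P^\perp f\|_\nu^2,\qquad \|\jv^bKf\|\le C_b\|\jv^{b-1}f\|.
\end{equation}
The operator $\Lambda$, with domain $D(T)\cap D(\nu)$, generates a contraction semigroup $S(t)$. Since $\mathcal N\subset\ker T\cap\ker L$, the space $\mathcal H_0\coloneqq\mathcal N^\perp$ is invariant, and we always restrict $\Lambda$ to it.

We also use the known existence theorem. For each $\eps$ there are $\delta,c,C>0$ such that every $f_0\in\mathcal X_\delta$ launches a unique global mild solution, with
\begin{equation}\label{eq:Guo}
F\ge0,\qquad\|wf(t)\|_\infty\le Ce^{-ct}\|wf_0\|_\infty .
\end{equation}
For the domains with smooth boundary this is~\cite[Theorems 2 and 3]{Guo}. On the torus it goes back to~\cite{Uk}, and the $L^\infty$ form is the case of a constant potential in~\cite{Kim}, where the periods play no role. The box reduces to the torus by unfolding.

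\begin{proposition}[Profile of the entropy]\label{prop:profile}
Fix $\eps>0$. Suppose that there is a nonzero projection $\Pi$ of finite rank on $\mathcal H_0$, commuting with $S(t)$ and with complex conjugation, such that
\begin{equation}\label{eq:hyp}
\begin{gathered}
\Lambda\text{ is diagonalizable on }\Ran\Pi\text{ with eigenvalues }-\alpha\pm i\omega,\\
\|S(t)(1-\Pi)\|\le Ce^{-\alpha't},\qquad 0<\alpha<\min\{\alpha',\nu_0/\eps\},\qquad\omega\ge0 .
\end{gathered}
\end{equation}
Let $Y$ be the space of real functions in $\Ran\Pi$. For small $\delta$ there is a map $a\colon\mathcal X_\delta\to Y$, under which open dense sets have open dense preimages, such that with $g(t)\coloneqq e^{\alpha t}S(t)a(f_0)$, as $t\to\infty$,
\begin{equation}\label{eq:profile}
\begin{gathered}
e^{2\alpha t}H(F(t))=\tfrac12\|g(t)\|^2+o(1),\qquad e^{2\alpha t}\Hl(F(t))=\tfrac12\|P^\perp g(t)\|^2+o(1),\\
e^{2\alpha t}D(F(t))=\eps^{-1}\langle Lg(t),g(t)\rangle+o(1).
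\end{gathered}
\end{equation}
\end{proposition}

Section~\ref{sec:linear} finds the slowest modes for small $\eps$, with constants independent of $\eps$ unless indicated. Sections~\ref{sec:nonlinear} and~\ref{sec:entropy} prove Proposition~\ref{prop:profile}, and there the constants may depend on $\eps$.

\subsection{Estimates of the linearized flow}\label{sec:linear}

We identify $U=\big(\rho+u\cdot v+\frac12\theta(|v|^2-3)\big)\sqrt M$ with $(\rho,u,\theta)$, so that $\|U\|^2=\int|\rho|^2+|u|^2+\frac32|\theta|^2$. Then $v\cdot\nabla_xU=\mathcal AU+\mathcal SU$, where
\[
\mathcal AU=\big(\dv u,\ \nabla(\rho+\theta),\ \tfrac23\dv u\big),\qquad
\mathcal SU=\Big(\Sigma(u):v\otimes v+\nabla\theta\cdot v\,\frac{|v|^2-5}2\Big)\sqrt M,
\]
and $P\mathcal SU=0$. By the rotational invariance of $L$,
\begin{equation}\label{def:q}
q_j(U)\coloneqq\langle L^{-j}\mathcal SU,\mathcal SU\rangle=2\mu_j\|\Sigma(u)\|^2+\tfrac52\kappa_j\|\nabla\theta\|^2,\qquad j=1,2.
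\end{equation}
For $\varpi\in\R$, let $E_\varpi$ be the space of $U\in\mathcal H_0$ with $\rho,\theta\in H^1$, $u$ admissible and $\mathcal AU=-i\varpi U$. Let $\mathsf D_\varpi$ be the self-adjoint operator on the closure of $E_\varpi$ defined by the form $q_1$. We call its eigenvalues \emph{rates}.

For $\varpi=0$ the conditions are $\dv u=0$ and $\rho=-\theta$, together with $U\perp\mathcal N$. By Korn's inequality the form is closed and $\mathsf D_0$ has compact resolvent. It is the direct sum of a vortical part ($\theta=0$) and a thermal part ($u=0$), whose lowest rates are $\avo>0$ and $\ath>0$.

For $\varpi\ne0$ the elements of $E_\varpi$ are the sound waves
\begin{equation}\label{eq:sound}
U_\psi=\Big(\psi,\ \frac{i\varpi}{k^2}\nabla\psi,\ \frac23\psi\Big),\qquad-\Delta\psi=k^2\psi,\qquad\varpi^2=\frac53k^2,
\end{equation}
with $\nabla\psi$ admissible. For real normalized $\psi$ we have $\|U_\psi\|^2=\frac{10}3$ and
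\begin{equation}\label{eq:standing}
q_j\big(\re(e^{i\tau}U_\psi)\big)=\tfrac{10}9k^2\big(\kappa_j\cos^2\tau+2s_\psi\mu_j\sin^2\tau\big).
\end{equation}
Adding the values at $\tau=0$ and $\tau=\pi/2$ gives $q_j(U_\psi)$, so the lowest acoustic rate is $\aac$. Acoustic rates are at least $\kappa_1k^2/3$. Hence only finitely many rates, counted over all $\varpi$, lie below any given level.

\begin{lemma}[Limits of slow modes]\label{lem:limit}
Let $\eps_n\to0$, $|\re\lambda_n|\le C\eps_n$ and $(\lambda_n-\Lambda_{\eps_n})f_n=\eps_ng_n$, with $f_n,g_n$ bounded in $\mathcal H_0$. If $|\lambda_n|\to\infty$, then $f_n\to0$. If $\lambda_n\to i\varpi$, then along a subsequence $f_n\to U\in E_\varpi$ strongly,
\[
r_n\coloneqq\eps_n^{-1}P^\perp f_n\rightharpoonup-L^{-1}\mathcal SU\quad\text{weakly for }\|\cdot\|_\nu,
\]
and
\begin{equation}\label{eq:test}
\frac{\lambda_n-i\varpi}{\eps_n}\langle f_n,W\rangle+q_1(U,W)-\langle g_n,W\rangle\to0\qquad\text{for all }W\in E_\varpi .
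\end{equation}
If moreover $g_n=0$, then $r_n$ converges strongly for $\|\cdot\|_\nu$.
\end{lemma}

\begin{proof}
Since $T$ is skew-adjoint,
\begin{equation}\label{eq:energy}
\eps_n^{-1}\re\lambda_n\,\|f_n\|^2+\langle Lr_n,r_n\rangle=\re\langle g_n,f_n\rangle .
\end{equation}
Thus $\|r_n\|_\nu$ is bounded, and so is $\|\nu^{-1/2}h_n\|$, where $h_n\coloneqq(\lambda_n+T)f_n=\eps_ng_n-Lr_n$.

\medskip\noindent\textbf{Step 1: Compactness up to the wall.}
We use a form of velocity averaging~\cite{GLPS}. A bounded Lipschitz domain is covered by finitely many open subsets $\Omega'$, each with a ball $V\subset\R^3$ such that $x-sv\in\Omega$ for $x\in\Omega'$, $v\in V$ and $0\le s\le1$. Differentiating $(1-s)e^{-\lambda_ns}f_n(x-sv,v)$ in $s$ gives
\[
f_n(x,v)=\int_0^1e^{-\lambda_ns}\big[f_n+(1-s)h_n\big](x-sv,v)\dd s\qquad\text{on }\Omega'\times V.
\]
Extend $f_n$ and $h_n$ by zero outside $\Omega$. For $\chi\in L^\infty(V)$, let $I_n(x)$, $x\in\R^3$, be the integral of the right-hand side against $\chi(v)$. Its Fourier transform satisfies
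\[
|\hat I_n(\xi)|^2\le C\int_V\frac{\mathrm dv}{1+|\im\lambda_n+v\cdot\xi|^2}\int_V\big(|\hat f_n|^2+|\hat h_n|^2\big)\dd v .
\]
The first integral is at most $C/(1+|\xi|+|\lambda_n|)$. So $I_n$ is bounded in $H^{1/2}(\R^3)$, and it tends to zero in $L^2$ if $|\lambda_n|\to\infty$. Now take five functions $\chi$ that are dual on $V$ to a basis of $\ker L$. The coefficients of $Pf_n$ then equal the corresponding $I_n$ up to $O(\eps_n)$ in $L^2(\Omega')$. This proves the first claim and the precompactness of $f_n$. On the torus the same argument applies with Fourier series.

\medskip\noindent\textbf{Step 2: Identification of the limit.}
Let $\lambda_n\to i\varpi$, $f_n\to U=PU$ and $r_n\rightharpoonup r$. Then $(i\varpi+v\cdot\nabla_x)U=-Lr$ in distributions, that is,
\[
\mathcal AU=-i\varpi U,\qquad\mathcal SU=-Lr .
\]
Hence $\dv u$, $\Sigma(u)$, $\nabla\theta$ and $\nabla\rho$ are in $L^2$. An $L^2$ field on a Lipschitz domain with symmetric gradient in $L^2$ belongs to $H^1$~\cite[Section 6.15]{Ci}, so $u\in H^1$.

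If $W=\phi(x)p(v)\sqrt M$ satisfies the boundary condition, then $\langle Tf_n,W\rangle=-\langle f_n,TW\rangle$. In the limit this gives $\int_{\partial\Omega}\int U\overline W\,v\cdot n=0$. Taking $p=1$ and arbitrary $\phi$ yields $u\cdot n=0$. In case (B) we may also take $p=v_iv_j$, which yields $u_in_j+u_jn_i=0$, and so $u=0$ on $\partial\Omega$. Thus $U\in E_\varpi$.

Testing the equation with $W\in E_\varpi$, for which $LW=0$ and $TW=-i\varpi W+\mathcal SW$, we find
\[
(\lambda_n-i\varpi)\langle f_n,W\rangle-\eps_n\langle r_n,\mathcal SW\rangle=\eps_n\langle g_n,W\rangle,
\]
which proves~\eqref{eq:test}. Finally let $g_n=0$. Then~\eqref{eq:energy}, together with~\eqref{eq:test} for $W=U$, gives $\langle Lr_n,r_n\rangle\to q_1(U)=\langle Lr,r\rangle$. By~\eqref{eq:classical} the convergence of $r_n$ is strong.
\end{proof}

Let $\alpha_*\coloneqq\min\{\aac,\avo,\ath\}$ and $Y_\varpi\coloneqq\ker(\mathsf D_\varpi-\alpha_*)$, and let $\mathcal F$ be the finite set of $\varpi$ with $Y_\varpi\ne\{0\}$. Fix $\eta\in(0,\alpha_*)$ such that no rate lies in $(\alpha_*,\alpha_*+3\eta]$.

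\begin{proposition}[Slowest modes]\label{prop:spectrum}
For small $\eps$, the spectrum of $\Lambda_\eps$ in $\{\re\lambda\ge-\eps(\alpha_*+2\eta)\}$ consists of finitely many eigenvalues, each of the form
\[
\lambda=i\varpi-\eps\alpha_*+o(\eps),\qquad\varpi\in\mathcal F .
\]
The Riesz projection $\Pi_{\varpi,\eps}$ of those near $i\varpi$ converges in norm to the orthogonal projection onto $Y_\varpi$, and
\begin{equation}\label{eq:rest}
\Big\|S(t)\Big(1-\sum_{\varpi\in\mathcal F}\Pi_{\varpi,\eps}\Big)\Big\|\le C_\eps e^{-\eps(\alpha_*+2\eta)t}.
\end{equation}
\end{proposition}

\begin{proof}
Let $G_\eps$ be the half-plane in the statement with the discs $|\lambda-i\varpi+\eps\alpha_*|<\eps\eta$, $\varpi\in\mathcal F$, removed. We claim that, for small $\eps$,
\begin{equation}\label{eq:resolvent}
\eps\|f\|\le C\|(\lambda-\Lambda_\eps)f\|\qquad\text{for all }\lambda\in G_\eps .
\end{equation}
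For $\re\lambda\ge\eps$ this follows from dissipativity. If it failed elsewhere, we would have sequences as in Lemma~\ref{lem:limit} with $\lambda_n\in G_{\eps_n}$, $\|f_n\|=1$ and $g_n\to0$. Along a subsequence $\lambda_n\to i\varpi$ and $\|U\|=1$. By~\eqref{eq:test} with $W=U$, the numbers $(\lambda_n-i\varpi)/\eps_n$ converge to some $z$. By~\eqref{eq:test} again, $\mathsf D_\varpi U=-zU$. Since $-z\le\alpha_*+2\eta$, we get $z=-\alpha_*$ and $\varpi\in\mathcal F$. This contradicts $\lambda_n\in G_{\eps_n}$.

The set $G_\eps$ is connected and meets the resolvent set, so by~\eqref{eq:resolvent} it is contained in the resolvent set. As $\eta$ can be taken arbitrarily small, this locates the spectrum.

Let $\pi_\varpi$ be the orthogonal projection onto the closure of $E_\varpi$. Take $z_n\to z$ on the circle $|z+\alpha_*|=\eta$ and $g_n\rightharpoonup g$. By~\eqref{eq:resolvent} and Lemma~\ref{lem:limit},
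\[
\eps_n(i\varpi+\eps_nz_n-\Lambda_{\eps_n})^{-1}g_n\to(z+\mathsf D_\varpi)^{-1}\pi_\varpi g\qquad\text{strongly}.
\]
The operator on the right is compact, so the operators converge in norm, uniformly on the circle. Integration over the circle gives the convergence of $\Pi_{\varpi,\eps}$, whose rank is therefore $\dim Y_\varpi$.

On the complementary invariant subspace the resolvent is holomorphic inside the discs, hence bounded on the whole half-plane. On a Hilbert space, a resolvent that is bounded for $\re\lambda>-b$ implies $\|S(t)\|\le Ce^{-bt}$, by the Gearhart--Pr\"uss theorem~\cite{Pr}. This proves~\eqref{eq:rest}.
\end{proof}

\subsection{Estimates of the nonlinear remainder}\label{sec:nonlinear}

\begin{proposition}[Asymptotic amplitude]\label{prop:amplitude}
Assume~\eqref{eq:hyp} and let $\delta$ be small. There is a map $a\colon\mathcal X_\delta\to Y$, under which open dense sets have open dense preimages, such that
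\begin{equation}\label{eq:amplitude}
e^{\alpha t}\|f(t)-S(t)a(f_0)\|\to0,\qquad\|\jv^3f(t)\|\le Ce^{-\alpha t}.
\end{equation}
\end{proposition}

\begin{proof}
The Cauchy--Schwarz inequality gives
\[
|\Gamma(f,h)|^2\le C\jv^2\iint\big(|f'h'_*|^2+|fh_*|^2\big)\dd\sigma\dd v_* .
\]
Using $\jv^2\le\langle v'\rangle^2+\langle v_*'\rangle^2$ and the pre-postcollisional change of variables, we obtain
\begin{align}
\|\nu^{-1/2}\Gamma(f,h)\|+\|\nu^{-1/2}\Gamma(h,f)\|&\le C\|wf\|_\infty\|h\|_\nu,\label{eq:G1}\\
\|\jv^3\Gamma(f,f)\|&\le C\|wf\|_\infty\|f\|.\label{eq:G2}
\end{align}

\noindent\textbf{Step 1: Construction of $a$.}
Let $h=f-\tilde f$ be the difference of two solutions with data in $\mathcal X_\delta$. It stays in $\mathcal H_0$ and solves the linear equation with source $\eps^{-1}(\Gamma(h,f)+\Gamma(\tilde f,h))$. By~\eqref{eq:Guo} and~\eqref{eq:G1}, the energy estimate gives $\int_n^{n+1}\|h\|_\nu^2\le C\|h(n)\|^2$ for small $\delta$. The energy estimate for $h(t)-S(t-n)h(n)$, which has the same source and vanishes at $t=n$, then gives
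\begin{equation}\label{eq:step}
\|h(t)-S(t-n)h(n)\|\le C\delta e^{-cn}\|h(n)\|,\qquad n\le t\le n+1 .
\end{equation}
With $d_m=h(m+1)-S(1)h(m)$ we have $h(n)=S(n)h(0)+\sum_{m<n}S(n-1-m)d_m$. Since $\|S(t)\|\le Ce^{-\alpha t}$, the discrete Gronwall lemma yields
\begin{equation}\label{eq:gronwall}
\|h(t)\|\le Ce^{-\alpha t}\|h(0)\|,\qquad\|d_m\|\le C\delta e^{-(\alpha+c)m}\|h(0)\|.
\end{equation}
On $\Ran\Pi$ the semigroup is a group, with $\|S(-t)\Pi\|\le Ce^{\alpha t}$. Taking $\tilde f=0$, we see that $a(f_0)\coloneqq\lim_nS(-n)\Pi f(n)$ exists, and that $e^{\alpha n}(1-\Pi)f(n)\to0$ because $\alpha'>\alpha$. With~\eqref{eq:step} this proves the first part of~\eqref{eq:amplitude}. For general $\tilde f$,~\eqref{eq:gronwall} gives
\begin{equation}\label{eq:lipschitz}
\|a(f_0)-a(\tilde f_0)-\Pi(f_0-\tilde f_0)\|\le C\delta\|f_0-\tilde f_0\| .
\end{equation}

\noindent\textbf{Step 2: Genericity.}
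By~\eqref{eq:lipschitz} the map $a$ is continuous. The real $h\in\mathcal H_0$ with $h/\sqrt M$ bounded are dense among the real functions of $\mathcal H_0$, because $\mathcal N$ has finite dimension. We can thus fix, independently of $\delta$, a space $Z$ of such functions which $\Pi$ maps isomorphically onto $Y$.

Let $f_0\in\mathcal X_\delta$ and $0<\tau<1$. Since $M+\sqrt M(1-\tau)f_0\ge\tau M$, we have $(1-\tau)f_0+h\in\mathcal X_\delta$ for all small $h\in Z$. For small $\delta$,~\eqref{eq:lipschitz} and the Lipschitz inverse function theorem show that $h\mapsto a((1-\tau)f_0+h)$ is an open map near $h=0$. The image of every neighbourhood of $0$ therefore meets any given dense subset of $Y$. Letting $\tau\to0$ proves that the preimage of that subset is dense.

\medskip\noindent\textbf{Step 3: Weights.}
We write
\[
f(t)=e^{-t(T+\nu/\eps)}f_0+\frac1\eps\int_0^te^{-(t-s)(T+\nu/\eps)}\big[Kf+\Gamma(f,f)\big](s)\dd s .
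\]
This semigroup commutes with $\jv$ and has norm $e^{-\nu_0t/\eps}$, and $\alpha<\nu_0/\eps$. Starting from~\eqref{eq:gronwall} and using~\eqref{eq:classical} and~\eqref{eq:G2}, we obtain $\|\jv^bf(t)\|\le Ce^{-\alpha t}$ successively for $b=1,2,3$.
\end{proof}

\subsection{Estimates of the entropy functionals}\label{sec:entropy}

At high velocities $F/M$ need not be close to one, so the logarithm cannot simply be expanded. We control it with the spreading argument of Carleman~\cite{Ca}.

\begin{lemma}[Lower bound]\label{lem:lower}
For all large $t$ we have $F(t,x,v)\ge\exp(-C\jv^3)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Guo} the collision frequency of $F$ is at most $C\jv$, and $F\ge m_0>0$ for $|v|\le1$ and $t\ge t_0$. Put $R_n=2^{n/3}$ and $t_n=t_0+1-2^{-n}$, and suppose that $F\ge m_n$ for $|v|\le R_n$ and $t\ge t_n$. The gain term of the indicator function of the unit ball is bounded below on compact subsets of $\{|v|<\sqrt2\}$. By scaling, the gain term of $F$ is at least $cm_n^2$ for $|v|\le R_{n+1}$ and $t\ge t_n$.

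Integrate over a time $2^{-n-1}$ along the billiard trajectories, which preserve $|v|$. This gives $F\ge m_{n+1}\coloneqq c2^{-n}m_n^2$ for $|v|\le R_{n+1}$ and $t\ge t_{n+1}$. Hence $m_n\ge\exp(-C2^n)=\exp(-CR_n^3)$, and the claim holds for $t\ge t_0+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
The curve $g(t)$ is bounded in a space of finite dimension. It is therefore enough to prove~\eqref{eq:profile} along sequences $t_n\to\infty$ for which $g(t_n)$ has a limit $g$. Put $\delta_n=e^{-\alpha t_n}$ and $g_n=f(t_n)/\delta_n$. By~\eqref{eq:amplitude} and interpolation, $\|\jv^2(g_n-g)\|\to0$, and we may assume that $g_n\to g$ almost everywhere.

We have $0\le F\log(F/M)-F+M\le f^2$. Dominated convergence, with majorants converging in $L^1$, gives $\delta_n^{-2}H(F(t_n))\to\frac12\|g\|^2$. The function $\int(M_F\log(M_F/M)-M_F+M)\dd v$ depends smoothly on $Pf(x,\cdot)$ near zero, and its Taylor expansion starts with $\frac12\|Pf(x,\cdot)\|_{L^2_v}^2$. Since $Pf\to0$ uniformly in $x$, we get $\delta_n^{-2}H(M_{F(t_n)})\to\frac12\|Pg\|^2$. The claim for $\Hl$ now follows from~\eqref{eq:split}.

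The integrand of $\delta_n^{-2}D$ converges almost everywhere to that of
\[
\frac1\eps\langle Lg,g\rangle=\frac1{4\eps}\int|v-v_*|\,MM_*\,(h'+h'_*-h-h_*)^2,\qquad h=g/\sqrt M .
\]
To dominate it we use, for $y,y'>0$,
\[
(y'-y)\log\frac{y'}y\le\big(\sqrt{y'}-\sqrt y\big)^2\Big(4+\Big|\log\frac{y'}y\Big|\Big),\qquad
\big|\sqrt{FF_*}-\sqrt{MM_*}\big|\le|f|\sqrt{F_*}+\sqrt M|f_*| .
\]
Together with $M'M'_*=MM_*$, $F\le C\sqrt M$ and Lemma~\ref{lem:lower}, these bound the integrand by
\[
C(1+|v|^2+|v_*|^2)^2(G_n+G_n'),\qquad G_n\coloneqq g_n^2\sqrt{M_*}+g_{n*}^2\sqrt M .
\]
This majorant converges in $L^1$ because $\|\jv^2(g_n-g)\|\to0$. The claim for $D$ follows.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:box},~\ref{thm:shape} and~\ref{thm:no}}\label{sec:end}

\begin{proof}
The comparisons of rates used below, and the examples in Theorem~\ref{thm:shape}, are proved in Lemma~\ref{lem:rates}.

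\medskip\noindent\textbf{Step 1: A single slowest sound wave.}
Consider a box with $l_1>l_2$, or the setting of Theorem~\ref{thm:shape}(a). Then $\aac<\min\{\avo,\ath\}$, $\mathcal F=\{\pm\varpi\}$ with $\varpi=\sqrt{5/3}\,k$, and $Y_\varpi$ is spanned by $U_\psi$. By Proposition~\ref{prop:spectrum}, $e\coloneqq\Pi_{\varpi,\eps}U_\psi$ is an eigenvector with eigenvalue
\[
-\alpha+i\omega=i\varpi-\eps\aac+o(\eps),
\]
and~\eqref{eq:hyp} holds with $\Pi=\Pi_{\varpi,\eps}+\Pi_{-\varpi,\eps}$. By Lemma~\ref{lem:limit}, $\eps^{-1}P^\perp e\to-L^{-1}\mathcal SU_\psi$ strongly for $\|\cdot\|_\nu$.

Define $\mathsf q_1(g)=\eps^{-2}\langle Lg,g\rangle$ and $\mathsf q_2(g)=\eps^{-2}\|P^\perp g\|^2$. There are $b_j\in\R$ and $d_j\in\mathbb C$, depending on $\eps$, with
\[
\mathsf q_j\big(\re(\zeta e)\big)=b_j|\zeta|^2+\re(d_j\zeta^2),\qquad\zeta\in\mathbb C .
\]
As $\eps\to0$ the left-hand side tends to $q_j(\re(\zeta U_\psi))$. By~\eqref{eq:standing}, $b_j$ has a positive limit and
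\begin{equation}\label{eq:modulation}
\frac{d_j}{b_j}\to\frac{\kappa_j-2s_\psi\mu_j}{\kappa_j+2s_\psi\mu_j}.
\end{equation}
We have $0<s_\psi\le1$, with $s_\psi=1$ in a box. So the limit has modulus less than one. By~\eqref{eq:coeff} it is nonzero for $j=2$. It is nonzero for $j=1$ in a box, and whenever $2s_\psi\mu_1\ne\kappa_1$.

For generic data $a(f_0)=\re(\zeta e)$ with $\zeta\ne0$, and then $g(t)=\re(\zeta e^{i\omega t}e)$. Proposition~\ref{prop:profile} gives~\eqref{def:osc} with modulation $|d_j|/b_j$, where $j=1$ for $G=D$ and $j=2$ for $G=\Hl$. If $t_n\to\infty$ are the minima of the cosine, then
\[
\frac{G(t_n+\pi/2\omega)}{G(t_n)}\to e^{-\pi\alpha/\omega}\,\frac{b_j+|d_j|}{b_j-|d_j|}.
\]
This exceeds one for small $\eps$, because $\alpha=O(\eps)$. Hence $G$, which is eventually positive and tends to zero, is not monotone on any half-line.

\medskip\noindent\textbf{Step 2: Boxes with $m\in\{2,3\}$ longest sides.}
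Now $Y_\varpi$ is spanned by the waves $U_{\psi_p}$ with $\psi_p$ proportional to $\cos(\pi x_p/l_1)$, $p\le m$. The functions $e_p=\Pi_{\varpi,\eps}U_{\psi_p}$ form a basis of $\Ran\Pi_{\varpi,\eps}$. The operator $\Lambda$ commutes with the reflections $(x_p,v_p)\mapsto(l_p-x_p,-v_p)$, and $e_p$ is odd under the $p$-th reflection and even under the others. So each $e_p$ is an eigenvector. Permutations of the longest sides exchange the $e_p$, so they have the same eigenvalue, and~\eqref{eq:hyp} holds.

By parity the forms $\mathsf q_j$ have no cross terms. For $a(f_0)=\sum_p\re(\zeta_pe_p)$ we obtain
\[
\mathsf q_j(g(t))=b_j\sum_p|\zeta_p|^2+\re\Big(d_je^{2i\omega t}\sum_p\zeta_p^2\Big),
\]
where $b_j,d_j$ satisfy~\eqref{eq:modulation}. The condition $\sum_p\zeta_p^2\ne0$ is open and dense. This completes the proof of Theorem~\ref{thm:box} and Theorem~\ref{thm:shape}(a).

\medskip\noindent\textbf{Step 3: A slowest vortical or thermal mode.}
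In Theorem~\ref{thm:shape}(b) and in case (P), $\avo$ is strictly smaller than the other two rates. In case (B) this is true of $\ath$. So $\mathcal F=\{0\}$, and the velocity reversal $Jf(x,v)=f(x,-v)$ acts on $Y_0$ as $-1$ or as $+1$. The Hermitian form $\langle Jf,h\rangle$ is thus definite on $Y_0$, and also on $\Ran\Pi_{0,\eps}$ for small $\eps$.

Since $JTJ=-T$ and $JLJ=L$, the operator $\Lambda$ is symmetric for this form. It is therefore diagonalizable on $\Ran\Pi_{0,\eps}$, with real eigenvalues. Let $-\alpha$ be the largest one and $\Pi$ its Riesz projection. Then~\eqref{eq:hyp} holds with $\omega=0$, and $g(t)=a(f_0)$ is constant. For generic data $a=a(f_0)\ne0$, and $\eps^{-1}\langle La,a\rangle=\alpha\|a\|^2>0$, so that also $P^\perp a\ne0$. Proposition~\ref{prop:profile} gives Theorem~\ref{thm:shape}(b) and Theorem~\ref{thm:no}(a).

\medskip\noindent\textbf{Step 4: Large Knudsen number.}
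Unfold the box and expand in Fourier series. The zero mode consists of the functions of $v$ that are even in each $v_p$ and orthogonal to $\ker L$. There $\Lambda=-L/\eps$ is self-adjoint. The essential spectrum of $L$ starts at $\nu_0$, so by the last assertion of Proposition~\ref{prop:coeff} the bottom of the spectrum on this space is an isolated eigenvalue $\lambda_0\in(0,\nu_0)$ of finite multiplicity.

Fix $\lambda_1\in(\lambda_0,\nu_0)$. For $\re z\ge-\lambda_1$ the multipliers $(z+\nu+i\eps v\cdot\xi)^{-1}$ are uniformly bounded, and their $L^2$ norm on any fixed ball is $O(|\eps\xi|^{-1/2})$. Since $K$ is compact,
\[
\|(z+\nu+i\eps v\cdot\xi)^{-1}K\|\le\tfrac12
\]
for all such $z$ and all nonzero wave vectors $\xi$, once $\eps$ is large. By the Gearhart--Pr\"uss theorem, $S(t)$ is $O(e^{-\lambda_1t/\eps})$ on the nonzero modes. Hence~\eqref{eq:hyp} holds with $\alpha=\lambda_0/\eps$ and $\omega=0$, and $P=0$ on $\Ran\Pi$. Proposition~\ref{prop:profile} gives Theorem~\ref{thm:no}(b).
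\end{proof}

\appendix
\section{Appendix}

The hard-sphere Chapman--Enskog corrections were computed numerically by Pekeris and Alterman~\cite{PA}, who also used the Legendre components of the kernel. The last inequality in~\eqref{eq:coeff} has little slack, so we give a proof that can be checked by hand.

\begin{proposition}[Transport coefficients]\label{prop:coeff}
The inequalities~\eqref{eq:coeff} hold. Moreover, some radial function orthogonal to $\ker L$ has Rayleigh quotient less than $\nu_0$.
\end{proposition}

\begin{proof}
We let $L$ act on $h=f/\sqrt M\in L^2(M)$. Let $v,v_*$ be independent standard Gaussian vectors, and put $z=v-v_*$, $V=\frac12(v+v_*)$ and $\Phi_h=h+h_*-\int(h'+h_*')\dd\sigma$. Then
\[
Lh=\E_{v_*}\big[|z|\Phi_h\big],\qquad\langle Lh,h\rangle=\tfrac12\E\big[|z|\Phi_h^2\big],
\]
and $\E|z|^3=32/\sqrt\pi$, $\E|z|^4=60$, $\E|z|^5=384/\sqrt\pi$.

\medskip\noindent\textbf{Step 1: Variational bounds.}
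Let $C_0=(|v|^4-10|v|^2+15)/\sqrt{120}$. The functions $A,B,C_0$ are unit vectors orthogonal to $\ker L$. With $\mathsf Z=z\otimes z-\frac13|z|^2\mathrm{Id}$,
\[
\Phi_A=\tfrac12\mathsf Z_{12},\qquad\Phi_B=(\mathsf ZV)_1/\sqrt{10},\qquad\Phi_{C_0}=2\,V\cdot\mathsf ZV/\sqrt{120}.
\]
Given $|z|$, their mean squares are $|z|^4/60$, $|z|^4/90$ and $|z|^4/90$. Therefore
\[
\langle LA,A\rangle=\beta\coloneqq\frac{16}{5\sqrt\pi}=1.8054\ldots,\qquad\langle LB,B\rangle=\langle LC_0,C_0\rangle=\tfrac23\beta .
\]
Since $\frac23\beta<1.21<\nu_0$, the last assertion follows. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\mu_1\ge\frac1\beta,\qquad\kappa_1\ge\frac3{2\beta},\qquad\kappa_2\ge\kappa_1^2,\qquad\mu_2\ge\mu_1^2 .
\end{equation}
By rotational covariance, $\E_{v_*}\Phi_B$ is a combination of $v_1$ and $v_1|v|^2$. It is orthogonal to $v_1$, so it is a multiple of $B$. As $\E\Phi_B^2=\frac23$, we get $\E[\Phi_B\Phi_h]=\frac23\langle B,h\rangle$ for all $h$. For $h=L^{-1}B$ the Cauchy--Schwarz inequality gives $\frac49\kappa_1^2\le2\kappa_1\E[|z|^{-1}\Phi_B^2]$. Hence
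\[
\kappa_1\le\frac{\E|z|^3}{20}=\frac\beta2<\frac2\beta\le2\mu_1 .
\]
By~\eqref{eq:jensen}, the other two inequalities in~\eqref{eq:coeff} will follow from
\begin{equation}\label{eq:goal}
\beta^2\mu_2<\tfrac98 .
\end{equation}

\noindent\textbf{Step 2: $A$ is almost an eigenfunction.}
Let $X_d$ denote a standard Gaussian vector in $\R^d$, so that $\E|X_7|=\sqrt2\beta$. We have
\[
LA=\tfrac12\E_{v_*}\big[|z|z_1z_2\big]=\sqrt2\,\mathcal U(|v|A),
\]
where the Mehler operator $\mathcal U$ multiplies Hermite polynomials of degree $n$ by $2^{-n/2}$. Under the measure $A^2M\dd v$ the speed $|v|$ has the law of $|X_7|$. Thus $|v|A=\sqrt2\beta A+R$, where $\|R\|^2=7-2\beta^2$ and, by parity, $R$ contains only degrees $n\ge4$. It follows that
\begin{equation}\label{eq:variance}
\|\beta^{-1}LA-A\|^2\le\frac{7-2\beta^2}{8\beta^2}<0.0185 .
\end{equation}
On functions $\phi(|v|)v_1v_2$ the Laplacian acts as the radial Laplacian of $\R^7$, and the same holds for the heat semigroup. Hence $LA=\lambda(|v|)A$ with $\lambda(r)=\frac12\E|X_7+r\mathbf e|$ for a unit vector $\mathbf e$. By convexity of the norm and $(\E|X_6|)^2>5$,
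\begin{equation}\label{eq:lambda}
\lambda(r)\ge\lambda(0)=\beta/\sqrt2>1.276,\qquad\lambda(r)\ge\tfrac12\sqrt{5+r^2}.
\end{equation}

\noindent\textbf{Step 3: A spectral gap in angular momentum two.}
With respect to $M(v_*)\dd v_*$, the kernel of $K$ is given by Hilbert's formula
\[
\frac4{|v-v_*|}\exp\Big(\frac{|v\times v_*|^2}{2|v-v_*|^2}\Big)-|v-v_*| .
\]
On functions $\phi(|v|)Y_2(v/|v|)$, with $Y_2$ a spherical harmonic of degree two, $K$ acts on $\phi$ through a symmetric kernel $\mathsf k(r,s)$ with respect to $\mathrm dm(s)=\sqrt{2/\pi}\,s^2e^{-s^2/2}\dd s$. This kernel is the integral of Hilbert's kernel against $\frac12P_2(c)\dd c$, where $c$ is the cosine of the angle between $v$ and $v_*$. For $s=|v_*|<r=|v|$, the generating function of the Gegenbauer polynomials gives
\[
\frac{|v\times v_*|^{2p}}{|v-v_*|^{2p+1}}=\sum_{n\ge0}\frac{s^{2p+n}}{r^{n+1}}(1-c^2)^pC_n^{p+1/2}(c).
\]
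Only $n=0$ and $n=2$ survive the integration. After multiplication by $4/(2^pp!)$ they contribute
\[
-\frac{4p}{(2p+3)!!}\frac{s^{2p}}r+\frac{12(2p+1)(p+1)}{(2p+5)!!}\frac{s^{2p+2}}{r^3}.
\]
The term $-|v-v_*|$ contributes $s^2/(15r)-s^4/(35r^3)$. Altogether
\[
\mathsf k(r,s)=r^{-3}\sum_{j\ge1}\gamma_js^{2j}(a_j-r^2),\qquad s<r,
\]
where $\gamma_1=\frac15$ and $\gamma_j=4j/(2j+3)!!$ for $j\ge2$, and where $a_1=4$, $a_2=\frac{69}8$ and $a_j=6j-3$ for $j\ge3$. Since $a_j\ge4j$, the negative part satisfies $\mathsf k_-(r,s)\le r^{-3}\sum_j\gamma_js^{2j}(r^2-4j)_+$.

By Step 2, $\int\mathsf k(r,s)s^2\dd m(s)=(\nu(r)-\lambda(r))r^2$. Schur's test for $|\mathsf k|=\mathsf k+2\mathsf k_-$, with the positive function $r^2$, shows that on this sector
\begin{equation}\label{eq:schur}
L\ge\inf_r\big(\lambda(r)-2N(r)\big),\qquad N(r)\coloneqq r^{-2}\int_0^\infty\mathsf k_-(r,s)s^2\dd m(s).
\end{equation}
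We have $\int s^{2j+2}\dd m=(2j+3)!!$. For $n=\lfloor y\rfloor$ we also have $\sum_jj(y-j)_+=\frac16n(n+1)(3y-2n-1)\le y^3/6$. So the part of $N(r)$ with $s<r$ is at most
\[
r^{-5}\sum_j4j(r^2-4j)_+\le\frac r{24}\mathbf 1_{r>2}.
\]
With $y_j=(r^2-4j)_+$, the part with $s>r$ is at most
\[
\sqrt{\frac2\pi}\sum_j\gamma_jr^{2j-2}\int_r^\infty(s^2-4j)_+\,se^{-s^2/2}\dd s
=\sqrt{\frac2\pi}\sum_j\gamma_jr^{2j-2}(y_j+2)e^{-2j-y_j/2}.
\]
The first term is at most $\frac25\sqrt{2/\pi}\,e^{-2}<0.044$. For $j\ge2$ we use $r^{2j-2}\le(4j)^{j-1}e^{y_j/4}$ and $\sqrt{2/\pi}\,(y+2)e^{-y/4}<2$. The $j$-th term is then at most $\tau_j=2(4j)^je^{-2j}/(2j+3)!!$. Here $\tau_2<0.023$, $\tau_3<0.0091$ and $\tau_{j+1}\le(2/e)\tau_j$, so $\sum_{j\ge3}\tau_j<0.035$. Therefore
\[
N(r)\le0.102+\frac r{24}\mathbf 1_{r>2}.
\]
For $r\ge2$ we have $\frac12\sqrt{5+r^2}-r/12\ge\frac43$. By~\eqref{eq:lambda} and~\eqref{eq:schur}, $L\ge1.276-0.204>0.59\,\beta$ on this sector.

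\medskip\noindent\textbf{Step 4: Conclusion.}
The spectral measure of $L/\beta$ in the state $A$ has mean one, variance less than $0.0185$ by~\eqref{eq:variance}, and support in $[0.59,\infty)$. Integrating the identity $y^{-2}=1-2(y-1)+(y-1)^2(2y^{-1}+y^{-2})$ against it gives
\[
\beta^2\mu_2\le1+0.0185\times6.27<1.117 .
\]
This proves~\eqref{eq:goal}.
\end{proof}

\begin{lemma}[Comparison of the rates]\label{lem:rates}
\leavevmode
\begin{itemize}
\item[(i)] In case (S), $0<s_\psi\le1$ and $\aac<\ath$. In a box, $s_\psi=1$ and $\ath<\avo$.
\item[(ii)] In case (P), $\avo<\aac<\ath$. In case (B), $\ath<\min\{\avo,\aac\}$.
\item[(iii)] If $l_1=2l_2=2l_3$ and $n$ is large, the domain $\Omega_n=\{\sum_p(2x_p/l_p)^{2n}+|x|^2/n<1\}$ satisfies the hypotheses of Theorem~\ref{thm:shape}(a). Ellipsoids with three distinct semi-axes close to $1$ satisfy that of Theorem~\ref{thm:shape}(b).
\end{itemize}
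\end{lemma}

\begin{proof}
(i) We have $s_\psi=\frac32k^{-4}\|\nabla^2\psi\|^2-\frac12$. In a convex domain the Neumann condition implies $\|\nabla^2\psi\|\le\|\Delta\psi\|$~\cite[Section 3.1]{Gr}, with equality in a box. If $s_\psi=0$, then $\nabla^2\psi=-\frac13k^2\psi\,\mathrm{Id}$, and taking the divergence gives $\nabla\psi=0$, which is impossible. Thus $0<s_\psi\le1$, and $\aac\le\frac13(2\mu_1+\kappa_1)k_1^2<\ath$.

In a box, unfolding gives $2\|\Sigma(u)\|^2=\|\nabla u\|^2$ for admissible divergence-free $u$. The component $u_p$ has a sine series in $x_p$ and cosine series in the other variables. A divergence-free mode therefore has at least two nonzero wave numbers, and $\avo\ge2\mu_1k_1^2>\ath$.

(ii) On the torus the rates $\avo,\aac,\ath$ are $k_1^2$ times $\mu_1$, $\frac13(2\mu_1+\kappa_1)$ and $\kappa_1$. In case (B), let $\lambda_D$ be the first Dirichlet eigenvalue. At fixed volume the ball minimizes $\lambda_D$ and maximizes $k_1^2$, by the Faber--Krahn and Szeg\H o--Weinberger inequalities~\cite{He}. For the unit ball $\lambda_D=\pi^2$ and $k_1<2.1$, so $\lambda_D\ge2k_1^2$ for every $\Omega$. Integration by parts gives $\avo\ge\mu_1\lambda_D$. If $\nabla\psi\in H_0^1$, then $s_\psi=1$ and $k^2\ge\lambda_D$, so $\aac\ge\mu_1\lambda_D$ as well. Finally $\mu_1\lambda_D\ge2\mu_1k_1^2>\ath$.

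(iii) The convex domains $\Omega_n$ increase to a box $\Omega_\infty$. Korn's inequality~\cite{KO} and the embedding $H^1\subset L^6$ hold on them with uniform constants. So every sequence bounded in $H^1(\Omega_n)$ has a subsequence that converges to an element of $H^1(\Omega_\infty)$, weakly in $H^1_{\mathrm{loc}}$ and, after extension by zero, strongly in $L^2$. By the min-max principle, $k_j(\Omega_n)\to k_j(\Omega_\infty)$.

A field is divergence-free and tangent to the boundary exactly when $\int u\cdot\nabla\phi=0$ for all smooth $\phi$, and this condition passes to the limit. Hence $\liminf\avo(\Omega_n)\ge\avo(\Omega_\infty)$, and by (i) we have $\aac<\ath<\avo$ for large $n$. Since $k_2^2/k_1^2\to4$, the first eigenvalue is simple, and every other sound wave has rate at least $\kappa_1k_2^2/3>\ath$. The minimizer is thus unique up to sign.

An ellipsoid with distinct semi-axes $a_1,a_2,a_3$ has no nonzero admissible rigid motion. The field $u=(-a_1x_2/a_2,\ a_2x_1/a_1,\ 0)$ is admissible and divergence-free, and $\Sigma(u)\to0$ as the semi-axes tend to $1$. So $\avo\to0$, whereas $\aac\ge\kappa_1k_1^2/3$ stays bounded below.
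\end{proof}

\end{document}
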